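\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\begin{document}
\title{Nilpotent symplectic alternating algebras:\\ short proofs of the structure theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give short, self-contained proofs, over an arbitrary field, of the structure theorem of Sorkatti and Traustason for nilpotent symplectic alternating algebras and of their three theorems on algebras of maximal class.\\ \\
{\small Keywords: Non-associative algebras, Symplectic, Nilpotent, Isotropic ideal, Maximal class.}
\end{abstract}

\section{Introduction}

Symplectic alternating algebras first appeared in work on powerful $2$-Engel groups \cite{MT,T2}, and the foundations of their theory were laid in \cite{T,TTT}.

{\bf Definition}. Let $L$ be a finite-dimensional vector space over a field $F$, carrying a non-degenerate alternating form $(\ ,\ )$ and an alternating bilinear product. We call $L$ a {\it symplectic alternating algebra} if $(uv,w)=(vw,u)$ for all $u,v,w\in L$, that is, if the trilinear form $(uv,w)$ is alternating.

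The structure of the nilpotent algebras was worked out by Sorkatti and Traustason \cite{ST}. Their basic theorem provides, in dimension $2n$, a full chain of isotropic ideals, and for $n\geq 3$ it bounds the class by $2n-3$. Three further theorems concern the algebras that attain the bound. This theory also appears in the thesis \cite{S} and is used in \cite{ST2,SUV}. We know of no other proofs of it.

In this paper we reprove all four theorems. Our Theorems 2.1, 3.2, 3.3 and 3.4 are, in that order, Theorems 2.10, 3.1, 3.4 and 3.2 of \cite{ST}. We do not revisit the classification in dimension at most $8$ with which \cite{ST} illustrates them.

Section 2 deals with the basic theorem. The original proof goes through five lemmas (2.3 and 2.5--2.8 of \cite{ST}) and treats the ends and the middle of the central chain by different methods. Here both come from one remark about hyperplanes. Section 3 rests on the observation that the class is maximal exactly when the single ideal $L^{n-1}$ is not isotropic. The upper central series is then found by adding up dimensions, where \cite{ST} uses an argument by contradiction with three cases. The criterion for maximal class is read off, in both directions at once, from one product formula. In \cite{ST} the two directions are separate, and sufficiency takes two inductions and four boundary steps.

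Products are left-normed, and $UV$ is the span of all $uv$ with $u\in U$ and $v\in V$. An {\it ideal} is a subspace $I$ with $IL\leq I$. A subspace $U$ is {\it abelian} if $UU=0$ and {\it isotropic} if $(U,U)=0$. An ascending chain of ideals is {\it central} if multiplication by $L$ sends each term into the preceding one. We put $L^{1}=L$, $L^{k+1}=L^{k}L$, $Z_{0}(L)=0$ and $Z_{k+1}(L)=\{a: aL\leq Z_{k}(L)\}$. The algebra is {\it nilpotent} if $L^{c+1}=0$ for some $c$. The least such $c$ is its {\it class}, and is also the least length of a central chain from $0$ to $L$. A {\it standard basis} $x_{1},y_{1},\ldots,x_{n},y_{n}$ is one with $(x_{i},x_{j})=(y_{i},y_{j})=0$ and $(x_{i},y_{j})=\delta_{ij}$.

Beyond linear algebra we need only three remarks. First, for subspaces $U$ and $V$,
\begin{equation}\label{dual}
UV=0\ \Longleftrightarrow\ UL\leq V^{\perp}\ \Longleftrightarrow\ VL\leq U^{\perp},
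\end{equation}
since each condition says that the trilinear form vanishes on $U\times V\times L$. Taking $V=U^{\perp}$ shows that $U^{\perp}$ is an ideal when $U$ is.

Second, as the product and the form are alternating,
\begin{equation}\label{hyp}
U=H+Fu\ \Longrightarrow\ UU=HU\ \mbox{ and }\ (U,U)=(H,U).
\end{equation}

Third, $(au,b)=-(bu,a)=(a,bu)$, and by iteration
\begin{equation}\label{rev}
(au_{1}\cdots u_{k},\,b)=(a,\,bu_{k}\cdots u_{1}).
\end{equation}
The left side vanishes for all $u_{1},\ldots,u_{k},b$ exactly when $a\in Z_{k}(L)$, so $Z_{k}(L)=(L^{k+1})^{\perp}$.

{\bf Remark}. These tools are not new, and the saving lies in how they are used. The equivalence (\ref{dual}) is in \cite{ST}, where instances of (\ref{hyp}) also occur, and the duality between the central series is due to Traustason \cite{T}. Moving factors across the form to relate terms of the lower central series is a device used in \cite{TTT}, \cite[Proposition 2.11]{ST} and \cite[Lemma 3.2]{SUV}, and the pairing on $L^{3}$ is used in dimension $8$ in \cite[Section 4]{ST}. The parity argument in Theorem 3.2 has a counterpart in dimension $10$ in \cite{ST2}. We keep two constructions from \cite{ST}. One is the Engel-type step that enlarges an isotropic ideal (compare Bordemann \cite{B} for symmetric forms). The other is the choice of the characteristic ideals of dimensions $1$ and $n$ in Theorem 3.4.

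\section{The general structure theorem}

\begin{theo}
A nilpotent symplectic alternating algebra $L$ of dimension $2n\geq 2$ has isotropic ideals $0=I_{0}<I_{1}<\cdots<I_{n}$ with $\dim I_{r}=r$. If $2n\geq 6$, then moreover $I_{n-1}^{\perp}$ is abelian and
$$0<I_{2}<I_{3}<\cdots<I_{n-1}<I_{n-1}^{\perp}<I_{n-2}^{\perp}<\cdots<I_{2}^{\perp}<L$$
is central, so that the class of $L$ is at most $2n-3$.
\end{theo}

{\bf Proof}. Given an isotropic ideal $I_{r}$ of dimension $r<n$, pick $u\in I_{r}^{\perp}\setminus I_{r}$. As long as $uv\notin I_{r}$ for some $v\in L$, replace $u$ by $uv$. This keeps $u$ in the ideal $I_{r}^{\perp}$, and by nilpotence the process stops. Then $I_{r+1}=I_{r}+Fu$ is isotropic and $I_{r+1}L\leq I_{r}$. Starting from $I_{0}=0$, we obtain a chain of isotropic ideals with
\begin{equation}\label{flag}
I_{r+1}L\leq I_{r},\qquad I_{r+1}I_{r}^{\perp}=0,\qquad I_{r}^{\perp}L\leq I_{r+1}^{\perp}\qquad(0\leq r<n),
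\end{equation}
the three conditions being equivalent by (\ref{dual}).

Let $n\geq 3$. Applying (\ref{hyp}) to the hyperplanes $I_{1}^{\perp}<L$ and $I_{n}<I_{n-1}^{\perp}$ gives
$$LL=I_{1}^{\perp}L\leq I_{2}^{\perp},\qquad I_{n-1}^{\perp}I_{n-1}^{\perp}=I_{n}I_{n-1}^{\perp}=0.$$
By (\ref{dual}) these also say that $I_{2}L=0$ and $I_{n-1}^{\perp}L\leq I_{n-1}$. So the top, bottom and middle steps of the stated chain are central, and the rest of its $2n-3$ steps are central by (\ref{flag}). $\Box$

The second paragraph of the proof uses only (\ref{flag}). Its conclusions therefore hold for every isotropic chain $I_{0}<\cdots<I_{n}$ that satisfies (\ref{flag}).

{\bf Nilpotent presentations}. Following \cite{ST}, we say that a standard basis gives a {\it nilpotent presentation} if, up to order, the trilinear form can be non-zero on basis vectors only at the triples $x_{i},y_{j},y_{k}$ and $y_{i},y_{j},y_{k}$ with $i<j<k$. Equivalently, $x_{i}x_{j}=0$ for all $i,j$ and $x_{i}y_{j}=0$ for $j\leq i$. With
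$$I_{r}=Fx_{n}+\cdots+Fx_{n+1-r},\qquad I_{r}^{\perp}=I_{n}+Fy_{1}+\cdots+Fy_{n-r},$$
this is precisely the middle condition in (\ref{flag}).

Any basis of a maximal isotropic subspace extends to a standard basis, so the chain constructed above yields a nilpotent presentation of any nilpotent $L$. Conversely, (\ref{flag}) forces $L^{n+1}\leq I_{n}^{\perp}=I_{n}$ and then $L^{2n+1}=0$. Thus an algebra with a nilpotent presentation is nilpotent.

\section{The structure of the algebras of maximal class}

In this section $L$ is a nilpotent symplectic alternating algebra of dimension $2n\geq 8$. By Theorem 2.1 we have $L^{2n-2}=0$, and $L$ is of {\it maximal class} if $L^{2n-3}\neq 0$.

\begin{lemm}
We have $(L^{n},L^{n-1})=0$, and $L$ is of maximal class if and only if $L^{n-1}$ is not isotropic.
\end{lemm}

{\bf Proof}. By (\ref{rev}), $(L^{n},L^{n-1})=(L^{2n-2},L)$ and $(L^{n-1},L^{n-1})=(L^{2n-3},L)$. $\Box$

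\begin{theo}
Let $L$ be of maximal class. In each of the dimensions
$$0,\ 2,3,\ldots,n-1,\ n+1,n+2,\ldots,2n-2,\ 2n$$
there is exactly one ideal, and these ideals are $Z_{0}(L),\ldots,Z_{2n-3}(L)$. In particular, any chain of isotropic ideals $I_{0}<\cdots<I_{n}$ with $\dim I_{r}=r$ satisfies
$$I_{r}=Z_{r-1}(L),\qquad I_{r}^{\perp}=Z_{2n-2-r}(L)\qquad(2\leq r\leq n-1).$$
\end{theo}

{\bf Proof}. A nilpotent algebra $A$ with alternating product and $\dim A\geq 2$ has $\dim A/A^{2}\geq 2$, for otherwise (\ref{hyp}) would give $A^{3}=A^{2}\neq 0$.

The $2n-3$ factors $L^{k}/L^{k+1}$, $1\leq k\leq 2n-3$, are non-zero, and three of them have dimension at least $2$:
\begin{itemize}
\item $k=1$, by what was just said;
\item $k=n-1$, since otherwise (\ref{hyp}) gives $(L^{n-1},L^{n-1})=(L^{n},L^{n-1})$, contrary to Lemma 3.1;
\item $k=2n-3$, since $L^{2n-3}\geq aL\neq 0$ for some $a\in L^{2n-4}$, and $\dim aL$ is even, being the rank of the alternating form $(u,v)\mapsto(au,v)$.
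\end{itemize}
This already accounts for $(2n-3)+3=\dim L$. So these three factors have dimension $2$ and all the others have dimension $1$. Hence the ideals $Z_{k}(L)=(L^{k+1})^{\perp}$ have the listed dimensions, and $L^{k}$ has codimension $k$ for $2\leq k\leq n-1$.

Let $J$ be any ideal of codimension $k$ in this range, and put $A=L/J$. As $\dim A^{2}\leq k-2$ and the lower central series of $A$ decreases strictly until it reaches $0$, we have $A^{k}=0$. Thus $L^{k}\leq J$, and so $J=L^{k}$. Taking orthogonal complements gives uniqueness in dimensions $2,\ldots,n-1$ as well. $\Box$

\begin{theo}
Let $L$ be given by a nilpotent presentation. Then $L$ is of maximal class if and only if $x_{i}y_{i+1}\neq 0$ for $2\leq i\leq n-2$ and $x_{1}y_{2},\,y_{1}y_{2}$ are linearly independent.
\end{theo}

{\bf Proof}. Put $P_{j}=I_{n-j}^{\perp}=I_{n}+Fy_{1}+\cdots+Fy_{j}$. By Section 2 we have $P_{j}L\leq P_{j-1}$ for $1\leq j\leq n$, as well as $P_{1}L\leq I_{n-1}$ and $L^{2}=P_{n-1}L$. So $n-2$ multiplications by $L$ send $P_{n-1}$ onto $L^{n-1}$ and send $P_{n-2}$ into $I_{n-1}$. Modulo $I_{n-1}$, the space $L^{n-1}$ is therefore spanned by the products $y_{n-1}u_{n-2}\cdots u_{1}$ with $u_{i}\in L$.

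The coefficient of $y_{i}$ in $y_{i+1}u$ is $(x_{i},y_{i+1}u)=(u,x_{i}y_{i+1})$, and that of $x_{1}$ in $y_{2}u$ is $(y_{2}u,y_{1})=-(u,y_{1}y_{2})$. Thus $y_{i+1}u\equiv(u,x_{i}y_{i+1})y_{i}$ modulo $P_{i-1}$, and modulo $I_{n-1}$ we get
$$y_{n-1}u_{n-2}\cdots u_{1}\equiv\Big(\prod_{i=2}^{n-2}(u_{i},x_{i}y_{i+1})\Big)\Big((u_{1},x_{1}y_{2})\,y_{1}-(u_{1},y_{1}y_{2})\,x_{1}\Big).$$
A subspace of $I_{n-1}^{\perp}$ is non-isotropic exactly when it maps onto the symplectic plane $I_{n-1}^{\perp}/I_{n-1}$. By Lemma 3.1, the class is therefore maximal if and only if the vectors on the right span $Fx_{1}+Fy_{1}$. The $u_{i}$ vary independently and the form is non-degenerate, so this is the stated condition. $\Box$

{\bf Example}. As in \cite{ST}, the bound $2n-3$ is attained for every $n\geq 4$. Take as the non-zero values of a nilpotent presentation $(x_{i}y_{i+1},y_{n})=1$ for $1\leq i\leq n-2$ and $(y_{1}y_{2},y_{n-1})=1$. Then $x_{i}y_{i+1}=x_{n}$ and $y_{1}y_{2}=x_{n-1}$, so Theorem 3.3 applies.

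A subspace is {\it characteristic} if it is invariant under all automorphisms of $L$, that is, under all linear bijections preserving the product and the form. Products and orthogonal complements of characteristic subspaces are characteristic.

\begin{theo}
If $L$ is of maximal class and $2n\geq 10$, then there are characteristic ideals
$$0=J_{0}<J_{1}<\cdots<J_{n}<J_{n-1}^{\perp}<\cdots<J_{1}^{\perp}<J_{0}^{\perp}=L$$
with each $J_{r}$ isotropic of dimension $r$.
\end{theo}

{\bf Proof}. Take a nilpotent presentation and keep the notation above. For $r=0$ and $2\leq r\leq n-1$ put $J_{r}=I_{r}$, which is characteristic by Theorem 3.2. It remains to find $J_{1}$ and $J_{n}$.

As $n\geq 5$, the subspace $J_{1}=I_{4}I_{2}^{\perp}$ is characteristic. Since $I_{3}I_{2}^{\perp}=I_{4}I_{3}^{\perp}=0$ by (\ref{flag}), it is spanned by $x_{n-3}y_{n-2}$, which is non-zero by Theorem 3.3. This vector lies in $I_{3}$ and is orthogonal to $y_{n-2}$, so $J_{1}<I_{2}$. As $I_{2}L=0$, the line $J_{1}$ is an ideal.

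For $0\leq r\leq n-1$ consider the characteristic subspace
$$M_{r}=\{w\in P_{1}:\ wP_{2}\leq J_{r}\}.$$
As $P_{1}$ is abelian, $M_{r}$ is the preimage of $J_{r}$ under the linear map $P_{1}\rightarrow I_{n-1}$, $w\mapsto wy_{2}$. By (\ref{flag}) and Theorem 3.3, the kernel of this map is $I_{n-1}$. So $\dim M_{r}$ rises from $n-1$ to $n+1$ in steps of at most $1$, and some $M_{r}$ has dimension $n$. Call it $J_{n}$. It lies between $I_{n-1}$ and $I_{n-1}^{\perp}$, so it is isotropic by (\ref{hyp}), and it is an ideal because $I_{n-1}^{\perp}L\leq I_{n-1}$. $\Box$

\end{document}
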